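\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb, amsmath}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Def}[The]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ddb}{\partial\bar\partial}

\begin{document}
\title[Singularities of parabolic Monge-Amp\`ere equations]{Singular set and completeness for the parabolic complex Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
We determine the singular set of the weak solution of $\dot u=\log\det(u_{\alpha\bar\beta})-Au+f(z,t)$ in a strictly pseudoconvex domain, for smooth boundary values and an arbitrary compatible plurisubharmonic initial value. We compute the Arnold multiplicities and Lelong numbers of the solution at all times, and we show that the associated K\"ahler metric is complete at every pole. The method also proves a conjecture of Di Nezza, Guedj and Lu for all isolated singularities on compact K\"ahler manifolds, and its analogue for all plurisubharmonic functions on bounded pseudoconvex domains.
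\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a bounded smooth strictly pseudoconvex domain $\Omega=\{\rho<0\}\subset\C^n$, with $\rho$ smooth and strictly plurisubharmonic (psh) near $\bar\Omega$. Given $A\geq0$ and $T>0$, we are concerned with the problem
\begin{equation}\label{KRF}
\begin{cases}
\dot u=\log\det(u_{\alpha\bar\beta})-Au+f(z,t)&\text{on }\Omega\times(0,T),\\
u=\varphi&\text{on }\partial\Omega\times[0,T),\\
u=u_0&\text{on }\bar\Omega\times\{0\},
\end{cases}
\end{equation}
under the hypothesis
\begin{equation}\label{H}
\varphi,f\in C^\infty(\bar\Omega\times[0,T]),\quad u_0\text{ is psh near }\bar\Omega,\quad u_0=\varphi(\cdot,0)\text{ on }\partial\Omega.
\end{equation}
A \emph{weak solution} is a decreasing limit of smooth strictly psh solutions of the equation whose boundary and initial values decrease to $\varphi$ and $u_0$. Do \cite{Do15b} proved that there is exactly one. We write $u_t=u(\cdot,t)$, and $\nu(v,a)$ for the Lelong number of $v$ at $a$.

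Let us recall what is known, taking $A=0$. The weak solution is smooth for $t>0$ if $u_0$ has no positive Lelong number \cite{Do15a,Do15b}. If $u_0$ lies between $\sum N_j\log|z-a_j|-C$ and $\sum n_j\log|z-a_j|+C$, the pole $a_j$ disappears at some time in $[n_j/2n,N_j/2n]$, and its Lelong number is known when $n_j=N_j$ \cite[Theorem 1.4]{Do15b}. For general $u_0$, a pole $a$ disappears at some time in $[\nu(u_0,a)/2n,\nu(u_0,a)/2]$ \cite{Do16}.

On compact K\"ahler manifolds the flow was constructed in \cite{GZ17,DL17}. Di Nezza, Guedj and Lu \cite{DGL26} studied it by means of the \emph{Arnold multiplicity}
$$\lambda(v,a)=\inf\{s>0:\ e^{-v/s}\text{ is integrable near }a\}.$$
They showed that its maximum over the manifold decreases at unit speed, and that its value at a point cannot decrease faster. They conjectured that it decreases at unit speed at every point, and that the flow produces K\"ahler currents which are complete metrics on their regular sets. They proved this in dimension one and in some cases in higher dimension, among them isolated homogeneous singularities. Qin \cite{Qin26} then disproved the pointwise decay formula by examples with divisorial singularities.

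Put $s_A(t)=(e^{At}-1)/A$ if $A>0$, and $s_0(t)=t$. Let
$$\Sigma=\{(z,t)\in\Omega\times(0,T):\ s_A(t)\leq\lambda(u_0,z)\},\qquad \Sigma_t=\{z:(z,t)\in\Sigma\}.$$
We prove the following results.

\begin{The}\label{main}
Assume \eqref{H} and let $u$ be the weak solution of \eqref{KRF}. Let $a\in\Omega$, $0<t<T$ and $s=s_A(t)$.
\begin{itemize}
\item[(a)] The set $\Sigma$ is closed in $\bar\Omega\times(0,T)$, its slices are finite, and $u=-\infty$ on $\Sigma$. On $(\bar\Omega\times(0,T))\setminus\Sigma$ the function $u$ is smooth and solves the equation.
\item[(b)] $\lambda(u_t,a)=e^{-At}\max\{\lambda(u_0,a)-s,0\}$.
\item[(c)] For every holomorphic germ $h\not\equiv0$ at $a$ and every $p>0$,
$$|h|^pe^{-u_0/s}\in L^1\text{ near }a\iff e^{At}u_t\geq sp\log|h|-O(1)\text{ near }a.$$
Moreover $\nu(u_t,a)=se^{-At}\inf p\ord_ah$, the infimum being taken over the pairs $(h,p)$ with this property.
\item[(d)] The current $\omega_t=i\ddb u_t$ dominates a positive multiple of $i\ddb|z|^2$. Its distance $d_t$ is complete on $\bar\Omega\setminus\Sigma_t$. If $a\in\Sigma_t$ and $z_0\notin\Sigma_t$, there are $c,C>0$ such that, for $z$ near $a$,
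$$d_t(z_0,z)\geq c\log\log\frac1{|z-a|}-C.$$
\item[(e)] The function $1/\det(u_{\alpha\bar\beta})$, extended by $0$ on $\Sigma$, is locally Lipschitz in $\Omega\times(0,T)$.
\end{itemize}
\end{The}

The statements include the critical time $s_A(t)=\lambda(u_0,a)$, when $u_t$ has zero Lelong number at $a$ but still has a pole there. As an illustration let $A=0$. If $u_0=N\log|z-a|+O(1)$, then (c) gives back the formula $\nu(u_t,a)=\max\{N-2nt,0\}$ of \cite{Do15b}. If $n=2$ and $u_0=\frac12\log(|z_1|^2+|z_2|^{2k})$, the pole disappears at time $k/(2k+2)$, while \cite{Do16} gives the interval $[\frac14,\frac12]$ for every $k$. The double logarithm in (d) is the growth of the distance in a cusp, as in \cite[Theorem D]{DGL26}.

In the next two theorems $\Sigma$ is defined by the inequality $0<t\leq\lambda(u_0,z)$.

\begin{The}\label{main.compact}
Let $(X,\omega)$ be a compact K\"ahler manifold with a smooth volume form $\mu$. Let $u_0$ be an $\omega$-psh function such that $\{\nu(u_0,\cdot)\geq c\}$ is finite for every $c>0$, and let $u$ be the maximal solution of $(\omega+i\ddb u_t)^n=e^{\dot u}\mu$ starting from $u_0$. Then $u=-\infty$ on $\Sigma$, $u$ is smooth outside $\Sigma$, and statements (b) and (c) of Theorem \ref{main} hold with $A=0$. For every $t>0$, $\omega+i\ddb u_t$ is a K\"ahler current on $X$ and a complete K\"ahler metric on $X\setminus\Sigma_t$.
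\end{The}

On a surface, the hypothesis says exactly that $\omega+i\ddb u_0$ does not charge curves. By \cite{Qin26} it cannot be omitted. On a domain, it is the boundary condition in \eqref{H} that forces the poles to be isolated. If we replace this condition by completeness, no restriction on $u_0$ remains.

\begin{The}\label{main.domain}
Let $D\subset\C^n$ be a bounded pseudoconvex domain and let $u_0\not\equiv-\infty$ be psh in $D$. Consider the upper semicontinuous functions $v$ on $D\times[0,\infty)$ such that $v(\cdot,0)\leq u_0$, the set $\{v>-\infty,\ t>0\}$ is open, and on this set $v$ is a smooth strictly psh solution of $\dot v=\log\det(v_{\alpha\bar\beta})$. There is a largest such function $u$. Each $u_t$ is psh, and
\begin{itemize}
\item[(a)] $u_t\to u_0$ pointwise as $t\searrow0$, and $\{u=-\infty,\ t>0\}=\Sigma$;
\item[(b)] $\lambda(u_t,a)=\max\{\lambda(u_0,a)-t,0\}$ for all $a\in D$ and $t>0$;
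\item[(c)] for every $t>0$, $i\ddb u_t$ dominates a positive multiple of $i\ddb|z|^2$ and is a complete K\"ahler metric on $D\setminus\Sigma_t$.
\end{itemize}
\end{The}

Instantaneously complete flows go back to Giesen and Topping \cite{GT11} in dimension one. On pseudoconvex domains they were constructed in \cite{GLS18} for smooth initial metrics; see also \cite{Gan26} for certain initial currents. We do not decide whether completeness holds for non-isolated singularities on compact manifolds.

The main tool is the estimate $|\nabla\dot u|^2+|\ddot u|\leq C(\dot u+C)^2$ of Theorem \ref{apriori}, which is independent of the initial value and requires no model metric. Its proof adapts the parabolic Schwarz lemma and the gradient and scalar curvature estimates of Li--Yau, Perelman and Song--Tian \cite{LY86,SeT08,ST16}. The lower bounds for $u$ follow the method of \cite{DL17,Do16}. The upper bounds come from Jensen's inequality in the time variable. They lead to an integrability condition of the kind that defines supercanonical metrics, see \cite{BD12}.

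\section{Preliminaries}

We write $\MA(v)=\det(v_{\alpha\bar\beta})$, and use the same symbol for the Bedford--Taylor measure of a locally bounded psh function. If $u$ is the weak solution of \eqref{KRF}, then $e^{At}u$, as a function of $z$ and $s=s_A(t)$, is the weak solution of the problem with data $0$, $f-nAt$, $e^{At}\varphi$ in place of $A$, $f$, $\varphi$. Thus it is enough to prove Theorem \ref{main} for $A=0$, and \emph{we assume $A=0$ from now on}. By a \emph{solution} we mean a function which, for $t>0$, is smooth, is strictly psh in $z$, and satisfies
\begin{equation}\label{eq}
\dot u=\log\MA(u)+f.
\end{equation}

\subsection{Plurisubharmonic functions}
Besides the comparison principle and the Chern--Levine--Nirenberg inequality \cite{BT82}, we use the following facts.

\begin{The}\label{psh}
Let $v\not\equiv-\infty$ be psh in a bounded pseudoconvex domain $D$, and let $a\in D$.
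\begin{itemize}
\item[(i)] \cite{Sko72} $\nu(v,a)/2n\leq\lambda(v,a)\leq\nu(v,a)/2$.
\item[(ii)] \cite{GuZh15} If $h$ is a holomorphic germ and $|h|^2e^{-v}$ is integrable near $a$, then so is $|h|^2e^{-qv}$ for some $q>1$.
\item[(iii)] \cite[Proposition 3.1]{Dem92} There is a holomorphic germ $h$ such that $|h|^2e^{-2v}$ is integrable near $a$ and $\ord_ah\leq\nu(v,a)$.
\item[(iv)] \cite[Theorem 4.4.4]{Hor90} If $e^{-v}$ is integrable near $a$, there is $h\in\mathcal O(D)$ with $h(a)=1$ and $\int_D|h|^2e^{-v}<\infty$.
\end{itemize}
\end{The}

\begin{The}[\cite{Kol98}]\label{kol}
Let $B$ be a ball and $0\leq G\in L^q(B)$, $q>1$. There is a psh function $w$ on $B$ with $\MA(w)=G\,dV$ and $-C\leq w\leq0$, where $C$ depends only on $B$, $q$ and $\|G\|_{L^q}$.
\end{The}

\subsection{Approximation by smooth solutions}

\begin{The}[\cite{Do15b,Do16}]\label{do}
Under \eqref{H}, the weak solution $u$ is the decreasing limit of solutions $u^m\in C(\bar\Omega\times[0,T))\cap C^\infty(\bar\Omega\times(0,T))$ with the following properties, for every $s\in(0,T)$.
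\begin{itemize}
\item[(i)] For large $m$, $u^m-\varphi$ is constant on $\partial\Omega\times[s,T)$.
\item[(ii)] There is a finite set $P_s\subset\Omega$ such that $u$ is smooth and satisfies \eqref{eq} on $(\bar\Omega\setminus P_s)\times(s,T)$, and $u^m\to u$ in $C^\infty_{loc}((\Omega\setminus P_s)\times(s,T))$.
\end{itemize}
\end{The}

The sequence is the one in \cite[Lemma 3.1, Proposition 3.2]{Do15b}. By \cite[\S4.2, Step 2]{Do16}, $u_s\geq N\sum_{a\in P_s}\log|z-a|-C$ for a finite set $P_s$. Hence \cite[Theorem 5.1]{Do15b} bounds $u^m$, $\dot u^m$ and the Laplacian of $u^m$ away from $P_s$ after time $s$. Property (ii) follows as in \cite[\S6.1]{Do15b} from the Evans--Krylov and Schauder estimates, in the form given in \cite[\S5]{Do15a}.

\begin{The}[\cite{GZ17,DL17}, see also {\cite[\S1.1]{DGL26}}]\label{dl}
Let $(X,\omega)$ be compact K\"ahler and let $u_0$ be $\omega$-psh. The maximal solution $u$ of $(\omega+i\ddb u_t)^n=e^{\dot u}\mu$ is the decreasing limit of smooth solutions $u^m$ whose initial values decrease to $u_0$. One has $u\geq u_0-C_T$ on $X\times[0,T]$, and $t\dot u^m\leq u^m-u_0+nt$. For each $s>0$ there is $c>0$ such that $u^m\to u$ in $C^\infty_{loc}$ on $\{\nu(u_0,\cdot)<c\}\times(s,\infty)$.
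\end{The}

\begin{The}[\cite{CY80,LZ11}]\label{complete}
Let $D=\{\rho<0\}$ be a bounded smooth strictly pseudoconvex domain, with $\rho$ strictly psh near $\bar D$ and $d\rho\neq0$ on $\partial D$. Put $\phi=-\log(-\rho)$. Let $v$ be smooth and strictly psh near $\bar D$, and let $\delta>0$. Then \eqref{eq} with $f=0$ has a solution
$$u=v+(\delta+(n+1)t)\phi+w\in C^\infty(D\times[0,\infty)),\qquad w(\cdot,0)=0.$$
On bounded time intervals, $i\ddb u_t$ is uniformly equivalent to $i\ddb\phi$, and $w$, $\dot w$ and all their covariant derivatives are bounded.
\end{The}

Indeed, by \cite[\S1]{CY80} the metric $\omega_0=i\ddb(v+\delta\phi)$ is complete with bounded geometry, and functions in $C^\infty(\bar D)$ have bounded covariant derivatives. Also $\log\MA(v+\delta\phi)=(n+1)\phi+G$ with $G\in C^\infty(\bar D)$. Thus, for every $T$,
$$\omega_0-T\operatorname{Ric}(\omega_0)-Ti\ddb G=\omega_0+(n+1)Ti\ddb\phi$$
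is uniformly equivalent to $\omega_0$. This is the criterion of \cite[Theorem 4.1]{LZ11}, written for the unnormalized flow, for the existence of a solution with the stated bounds for all time.

\subsection{Evolution formulas and maximum principle}
Given a solution $u$, let $g=(u_{\alpha\bar\beta})$ and
$$\Delta=\sum g^{\alpha\bar\beta}\partial_\alpha\partial_{\bar\beta},\qquad L=\partial_t-\Delta,\qquad\tau=\sum g^{\alpha\bar\alpha}=\Delta|z|^2.$$
Norms of tensors are taken with respect to $g$, and $\nabla$ is the $(1,0)$ part of its connection. Differentiating \eqref{eq} gives
\begin{equation}\label{Lu}
Lu=\dot u-n,\qquad L\dot u=\dot f,\qquad L\ddot u=\ddot f-|\ddb\dot u|^2.
\end{equation}
We have $\dot g=-\operatorname{Ric}(g)+\eta$ with $\eta=(f_{\alpha\bar\beta})$. The Ricci terms therefore cancel in Bochner's formula. For a real function $h$ we obtain
\begin{equation}\label{bochner}
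L|\nabla h|^2=2\operatorname{Re}\langle\nabla Lh,\nabla h\rangle-|\nabla\nabla h|^2-|\ddb h|^2-\eta(\nabla h,\nabla h),
\end{equation}
and for a holomorphic function $h$ independent of $t$,
\begin{equation}\label{bochnerhol}
L|\nabla h|^2=-|\nabla\nabla h|^2-\eta(\nabla h,\nabla h).
\end{equation}
We also use $|\ddb h|^2\geq(\Delta h)^2/n$ and, for $V>0$, the rule
\begin{equation}\label{quot}
L\Big(\frac WV\Big)=\frac{LW}V-\frac WV\cdot\frac{LV}V\qquad\text{at points where }\nabla\Big(\frac WV\Big)=0.
\end{equation}

\begin{Lem}\label{riccati}
Let $K$ be a compact subset of a domain $D$, let $0\leq t_0<T$, $M>0$, and $Y\in C^\infty(D\times[t_0,T])$. Suppose that $Y\leq M$ on $(D\setminus K)\times[t_0,T]$, and that $LY\leq-Y^2/M$ wherever $Y>M$ and $\nabla Y=0$. Then $(t-t_0)Y\leq M\max\{1,T\}$.
\end{Lem}
\begin{proof}
Otherwise $(t-t_0)Y$ attains its maximum at a point of $K\times(t_0,T]$ where $Y>M$. At this point $0\leq Y+(t-t_0)LY\leq Y-(t-t_0)Y^2/M$. Hence $(t-t_0)Y\leq M$, a contradiction.
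\end{proof}

\section{Some properties of weak solutions}

The following notion covers our three settings.

\begin{Def}
Let $U\subset\C^n$ be a domain and $f\in C^\infty(U\times[0,T))$. A \emph{limit flow} on $U$ is the decreasing limit $u$ of solutions $u^m\in C(U_m\times[0,T))$, where the open sets $U_m$ increase to $U$, such that $u_0=u(\cdot,0)\not\equiv-\infty$ and $u\geq u_0-C$ on each compact subset of $U\times[0,T)$.
\end{Def}

A limit flow is upper semicontinuous, and each $u_t$ is psh. The inequality in the next lemma was obtained on compact manifolds in \cite[Theorem B]{DGL26}, by means of log resolutions. We need a local version.

\begin{Lem}\label{slow}
Every limit flow satisfies $\lambda(u_0,a)\leq t+\lambda(u_t,a)$.
\end{Lem}
\begin{proof}
Let $K\Subset U$ and $0<\epsilon<1/t$. For $0<r\leq t$ and large $m$, the psh functions $\exp(\epsilon u^m_r/n)$ are uniformly bounded near $\bar K$, and
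$$\MA\big(e^{\epsilon u^m_r/n}\big)\geq(\epsilon/n)^ne^{\epsilon u^m_r}\MA(u^m_r)\geq c\,e^{\epsilon u_0}e^{\dot u^m(\cdot,r)}\quad\text{on }K.$$
By the Chern--Levine--Nirenberg inequality, $\int_Ke^{\epsilon u_0}e^{\dot u^m(\cdot,r)}\leq C$, uniformly in $m$ and $r$. Jensen's inequality gives
\begin{equation}\label{jensen}
\exp\frac{u^m_t-u^m_0}t\leq\frac1t\int_0^te^{\dot u^m(\cdot,r)}\,dr.
\end{equation}
By Fatou's lemma, $e^{(u_t-u_0)/t+\epsilon u_0}$ is integrable on $K$. If $s>\lambda(u_t,a)$, H\"older's inequality shows that
$$e^{-(1-\epsilon t)u_0/(t+s)}=\big(e^{(u_t-u_0)/t+\epsilon u_0}\big)^{\frac t{t+s}}\big(e^{-u_t/s}\big)^{\frac s{t+s}}$$
is integrable near $a$. Let $\epsilon\to0$ and $s\searrow\lambda(u_t,a)$.
\end{proof}

Our lower bounds rest on the following variant of \cite[Lemma 4.4]{Do16}.

\begin{Lem}\label{elliptic}
Let $D\subset\{|z|<R\}$ be a domain, and let $v,\psi,u_0$ be psh in $D$, with $v$ smooth. Suppose that, for some $\theta,M>0$ and $q>1$,
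$$\MA(v)\leq Me^{(v-u_0)/\theta},\qquad\|e^{(\psi-u_0)/\theta}\|_{L^q(D)}\leq M,\qquad\liminf_{z\to\partial D}(v-\psi)\geq-M.$$
Then $v\geq\psi-C$ in $D$, where $C$ depends only on $n,R,q,M$.
\end{Lem}
\begin{proof}
Let $w$ be given by Theorem \ref{kol} on $\{|z|<R\}$, for $G=Me^{(\psi-u_0)/\theta}\mathbf 1_D$. For $\delta>0$ put
$$W=\psi+w+\delta(|z|^2-R^2)-M-\delta,\qquad E=\{v<W\}\Subset D.$$
Choose $E\Subset D'\Subset D$. Replacing $\psi$ by $\max\{\psi,\inf_{D'}v\}$ in the definition of $W$ does not change the set $\{v<W\}\cap D'$, and makes $W$ bounded on $D'$. Since $v<\psi$ on $E$, the comparison principle yields
$$\int_EG+\delta^n\operatorname{vol}(E)\leq\int_E\MA(W)\leq\int_E\MA(v)\leq\int_EG.$$
So $v\geq W$ almost everywhere, hence everywhere. Let $\delta\to0$.
\end{proof}

\begin{Prop}\label{dirichlet}
Assume \eqref{H}, and let $u$, $u^m$ be as in Theorem \ref{do}. Then $u$ is a limit flow on $U=\Omega$, and it has the following properties.
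\begin{itemize}
\item[(I1)] For each $s\in(0,T)$ there is a finite set $P_s$ such that $u^m\to u$ in $C^\infty_{loc}((U\setminus P_s)\times(s,T))$.
\item[(I2)] If $0<\theta<t<T$, there is $C$ such that $\MA(u^m_t)\leq Ce^{(u^m_t-u_0)/\theta}$ in $U$ for all large $m$.
\item[(I3)] $\sup_{0<t<T}\int_{U\setminus P}\MA(u_t)<\infty$, where $P=\bigcup_kP_{1/k}$ is countable.
\end{itemize}
\end{Prop}
\begin{proof}
Extend $\varphi$ smoothly to $W\times[0,T]$, where $W$ is a small neighbourhood of $\bar\Omega$. Put $\chi=\varphi(z,t)-\varphi(z,0)+M\rho$. For large $M$, the functions $\chi_t$ and $\varphi_t+M\rho$ are strictly psh in $W$, and $\dot\chi\leq\log\MA(\chi)+f$ in $\Omega$. We claim that
\begin{equation}\label{sub}
u\geq u_0+\chi\quad\text{on }\bar\Omega\times[0,T).
\end{equation}
Let $\delta>0$ and $T'<T$. The upper semicontinuous function $u_0+\chi-u^m-\delta t$ is nonpositive on the parabolic boundary of $\Omega\times(0,T']$. Suppose that it has a positive maximum. At the maximum point, $u^m-\chi$ touches the psh function $u_0$ from above, up to a constant, so $i\ddb u^m\geq i\ddb\chi$. Then $\dot\chi-\delta\geq\dot u^m\geq\log\MA(\chi)+f\geq\dot\chi$, which is absurd. This proves \eqref{sub}, so $u$ is a limit flow.

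Property (I1) is contained in Theorem \ref{do}. For (I2), which is essentially \cite[Lemma 4.1]{Do15b}, put $s=t-\theta$ and consider
$$H(z,r)=u^m(z,r)-(r-s)\dot u^m(z,r)-u^m(z,s),\qquad s\leq r\leq t.$$
By \eqref{Lu}, $LH\geq-n-(r-s)\dot f\geq-C$. Moreover $H(\cdot,s)=0$, and $|H|\leq C$ on $\partial\Omega\times[s,t]$ for large $m$, by Theorem \ref{do}(i). Hence $H\geq-C$. Together with \eqref{sub}, this gives $\theta\dot u^m(\cdot,t)\leq u^m_t-u_0+C$.

For (I3), define $\hat u_t=u_t$ on $\bar\Omega$, and $\hat u_t=\max\{u_0+\chi_t,\varphi_t+M\rho\}$ on $W\setminus\bar\Omega$. This function is upper semicontinuous. By \eqref{sub} it dominates the psh function $u_0+\chi_t$, with equality on $\partial\Omega$. It therefore satisfies the sub-mean value inequality at the points of $\partial\Omega$, and so it is psh in $W$. After shrinking $W$, it is bounded on $W\setminus\bar\Omega$ uniformly in $t$. Let $\zeta\in C_c^\infty(W)$ be nonnegative and equal to $1$ near $\bar\Omega$, and let $v=\max\{\hat u_t,-k\}$ with $k\geq0$. The Chern--Levine--Nirenberg inequality in $W\setminus\bar\Omega$ gives
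$$\int\zeta\,(i\ddb v)^n=\int v\,i\ddb\zeta\wedge(i\ddb v)^{n-1}\leq C,$$
with $C$ independent of $t$ and $k$. Near a point of $\Omega\setminus P$ at which $u_t>-k$ we have $v=u_t$. Letting $k\to\infty$ proves (I3).
\end{proof}

\section{A priori estimates}

In this section $D\subset\{|z|<R\}$ is a domain, $\|f\|_{C^2(D\times[0,T])}\leq C_0$, and $u\in C^\infty(D\times[0,T])$ is a solution, strictly psh up to $t=0$. We assume that there is a compact set $K\subset D$ such that
\begin{equation}\label{bdry}
\tau\leq C_0,\qquad|\nabla\dot u|+|\ddot u|\leq C_0(1+|\dot u|)\qquad\text{on }(D\setminus K)\times[0,T].
\end{equation}
We fix $0<\epsilon<T$. The constants $C$, $C_1$ depend only on $n,R,T,C_0,\epsilon$. In particular they do not depend on $K$ or on $u(\cdot,0)$.

\begin{The}\label{apriori}
There are $C_1$ and $C$ such that, on $D\times[\epsilon,T]$, the function $F=\dot u+C_1$ satisfies $F\geq1$ and
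\begin{equation}\label{est}
C^{-1}I\leq(u_{\alpha\bar\beta})\leq Ce^FI,\qquad|\nabla F|\leq CF,\qquad|\dot F|\leq CF^2.
\end{equation}
Consequently the Euclidean gradient of $e^{-F}$ in $(z,t)$ is bounded by $C$.
\end{The}

\subsection{Lower bound on the complex Hessian}

\begin{Lem}\label{schwarz}
We have $\tau\leq C$ on $D\times[\epsilon/4,T]$.
\end{Lem}
\begin{proof}
We have $\tau=\sum_\alpha|\nabla z_\alpha|^2$ and $|\eta|\leq C\tau$. Put $S=\sum_\alpha|\nabla\nabla z_\alpha|^2$. By \eqref{bochnerhol}, $L\tau\leq C\tau^2-S$. By the Cauchy--Schwarz inequality, $|\nabla\tau|^2\leq\tau S$. Hence
$$L\log\tau=\frac{L\tau}\tau+\frac{|\nabla\tau|^2}{\tau^2}\leq C\tau.$$
With this constant $C$, the function $G=t\log\tau+(CT+1)|z|^2$ satisfies $LG\leq\log\tau-\tau<0$. So it has no maximum in $D\times(0,T]$. It is bounded above by a uniform constant at $t=0$ and, by \eqref{bdry}, outside $K$. Thus $t\log\tau$ is uniformly bounded above.
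\end{proof}

Since $\MA(u)\geq(n/\tau)^n$, we can choose $C_1>0$ so that $F=\dot u+C_1\geq1$ for $t\geq\epsilon/4$. The largest eigenvalue of $g$ is at most $\tau^{n-1}\MA(u)\leq Ce^F$. This proves the first part of \eqref{est}. For $t\geq\epsilon/4$ we also have
\begin{equation}\label{F}
LF=\dot f,\qquad L\dot F=\ddot f-|\ddb F|^2,\qquad|\eta|+|\nabla\dot f|\leq C,
\end{equation}
and $|\nabla F|+|\dot F|\leq CF$ outside $K$. The latter inequality bounds, outside $K$, each of the three functions to which we now apply Lemma \ref{riccati}.

\subsection{Bounds on $\nabla\dot u$}

\begin{Lem}\label{upper}
We have $\dot F\leq CF$ on $D\times[\epsilon/2,T]$.
\end{Lem}
\begin{proof}
Let $Y=\dot F/F$. Where $Y\geq2C_0$ we have $\Delta F=FY-\dot f\geq FY/2$. If in addition $\nabla Y=0$, then \eqref{quot} and \eqref{F} give
$$LY=\frac{\ddot f-|\ddb F|^2}F-\frac{Y\dot f}F\leq C+CY-\frac{Y^2}{4n}.$$
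Apply Lemma \ref{riccati} with $t_0=\epsilon/4$.
\end{proof}

\begin{Lem}\label{gradient}
We have $|\nabla F|\leq CF$ on $D\times[3\epsilon/4,T]$.
\end{Lem}
\begin{proof}
Let $w=\log F$ and $Q=|\nabla w|^2$. Then $Lw=\dot f/F+Q$, so
$$\nabla Lw=\frac{\nabla\dot f}F-\frac{\dot f}F\nabla w+\nabla Q.$$
At a point where $\nabla Q=0$, formulas \eqref{bochner} and \eqref{F} give
$$LQ\leq C(1+Q)-|\ddb w|^2.$$
For $t\geq\epsilon/2$, Lemma \ref{upper} shows that $-\Delta w=Lw-\dot w\geq Q-C$. So $|\ddb w|^2\geq Q^2/4n$ wherever $Q$ exceeds a uniform constant. Apply Lemma \ref{riccati} with $t_0=\epsilon/2$.
\end{proof}

\subsection{Lower bound on $\ddot u$}

\begin{Lem}\label{lower}
We have $-\dot F\leq CF^2$ on $D\times[\epsilon,T]$.
\end{Lem}
\begin{proof}
Let $t\geq3\epsilon/4$, $W=2|\nabla F|^2-\dot F$ and $Z=W/F^2$. By \eqref{bochner}, \eqref{F} and Lemma \ref{gradient},
$$LW\leq CF^2-|\ddb F|^2,\qquad|L(F^2)|=\big|2F\dot f-2|\nabla F|^2\big|\leq CF^2.$$
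Where $Z$ exceeds a uniform constant,
$$-\Delta F=ZF^2-2|\nabla F|^2+\dot f\geq ZF^2/2.$$
If in addition $\nabla Z=0$, then \eqref{quot} gives $LZ\leq C+CZ-Z^2/4n$. By Lemma \ref{riccati}, $Z\leq C$ for $t\geq\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
The four lemmas give \eqref{est}. It follows that
$$\sum_\alpha|F_\alpha|^2\leq Ce^F|\nabla F|^2\leq Ce^FF^2.$$
The space derivatives of $e^{-F}$ are thus bounded by $CFe^{-F/2}$, and its time derivative by $CF^2e^{-F}$. Both quantities are bounded.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first pass to the limit in the a priori estimates. This step does not require the poles to be isolated.

\begin{Prop}\label{limit}
Let $u=\lim u^m$ be a limit flow on $U$, and let $\Sigma=\{0<t\leq\lambda(u_0,z)\}\subset U\times(0,T)$. Assume the following.
\begin{itemize}
\item[(i)] Near each point of $U\times(0,T)$, the conclusions of Theorem \ref{apriori} hold for $u^m$, $m$ large, with constants independent of $m$.
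\item[(ii)] If $a\in U$, $0<t<T$, $\sigma\geq t$ and $\sigma>\lambda(u_0,a)$, then $u_t\geq(1-t/\sigma)u_0-O(1)$ near $a$. For $\sigma=t$ this means that $u_t$ is bounded near $a$.
\end{itemize}
Then $\lambda(u_t,a)=\max\{\lambda(u_0,a)-t,0\}$. The set $\Sigma$ is closed and $u=-\infty$ on $\Sigma$. Outside $\Sigma$, $u^m\to u$ in $C^\infty_{loc}$, so that $u$ is a solution there and satisfies \eqref{est} locally, with the constants of (i). Finally, $e^{-\dot u}$ extended by $0$ on $\Sigma$ is locally Lipschitz.
\end{Prop}
\begin{proof}
By (ii), $\lambda(u_t,a)\leq(1-t/\sigma)\lambda(u_0,a)$. Letting $\sigma\searrow\max\{t,\lambda(u_0,a)\}$ and using Lemma \ref{slow}, we obtain the formula for $\lambda(u_t,a)$.

By (i), a subsequence of $e^{-\dot u^m}$ converges locally uniformly to a locally Lipschitz function $\Theta\geq0$. We argue along this subsequence.

Near a point where $\Theta>0$, the functions $\dot u^m$ are uniformly bounded. By \eqref{est}, the matrices $(u^m_{\alpha\bar\beta})$ are uniformly equivalent to $I$. The functions $u^m_t$ are bounded in $L^1_{loc}$ and have bounded Laplacians, so they are locally uniformly bounded. The interior Evans--Krylov and Schauder estimates \cite[\S5]{Do15a} give $u^m\to u$ in $C^\infty$ near this point. There $u$ is a solution and $\Theta=e^{-\dot u}$.

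Suppose now that $\Theta(a,t_0)=0$. Take $t_1>t_0$ close to $t_0$, and put $F_m=\dot u^m(a,\cdot)+C_1$. Then $\delta_m=1/F_m(t_0)\to0$. By \eqref{est}, $1/F_m$ is $C$-Lipschitz on $[t_0,t_1]$. Therefore
$$u^m(a,t_1)-u^m(a,t_0)\geq\int_{t_0}^{t_1}\Big(\frac1{\delta_m+C(t-t_0)}-C_1\Big)dt\longrightarrow+\infty.$$
The numbers $u^m(a,t_1)$ are bounded above, so $u(a,t_0)=-\infty$.

Thus $\{\Theta=0\}=\{u=-\infty\}$ in $U\times(0,T)$, and $\Theta$ does not depend on the subsequence. It remains to identify this set. If $t>\lambda(u_0,a)$, then $u(a,t)>-\infty$ by (ii). Conversely, if $\Theta(a,t)>0$, then $u_{t'}$ is smooth near $a$ for some $t'<t$. Lemma \ref{slow} then gives $\lambda(u_0,a)\leq t'<t$.
\end{proof}

In the rest of this section $U=\Omega$. At interior points we shall use only that $u$ is a limit flow satisfying (I1)--(I3). Call a ball $B\Subset U$ \emph{good} if $\partial B\cap P=\emptyset$. Since $P$ is countable, every point is the centre of arbitrarily small good balls.

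\subsection{Smoothness}
Let $B$ be a good ball and $0<s<T'<T$. By (I1), $u^m\to u$ smoothly near $\partial B\times[s,T']$. The limit is psh and satisfies \eqref{eq} there, so it is strictly psh. Hence, for large $m$, the functions $u^m(\cdot,s+\cdot)$ satisfy \eqref{bdry} on $B$ with a common constant. Theorem \ref{apriori} gives condition (i) of Proposition \ref{limit}.

Next we show that, for every psh germ $\psi$ at $a$ and every $q>1$,
\begin{equation}\label{lowerbound}
e^{(\psi-u_0)/t}\in L^q\text{ near }a\quad\Longrightarrow\quad u_t\geq\psi-O(1)\text{ near }a.
\end{equation}
Choose $\theta\in(t/q,t)$ and a small good ball $B$ centred at $a$. Then $e^{(\psi-u_0)/\theta}\in L^{q\theta/t}(B)$, and $q\theta/t>1$. On $\partial B$ we have $u^m_t\geq u_t\geq-C$ and $\psi\leq C$. By (I2) and Lemma \ref{elliptic}, $u^m_t\geq\psi-C$ in $B$ with $C$ independent of $m$. This proves \eqref{lowerbound}.

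For $\psi=(1-t/\sigma)u_0$ we have $e^{(\psi-u_0)/t}=e^{-u_0/\sigma}$. If $\sigma>\lambda(u_0,a)$, this function is in $L^q$ near $a$ for some $q>1$. So condition (ii) holds too. Proposition \ref{limit} now gives (b), (e), and the interior part of (a). The slices are finite because $\Sigma_t\subset P_s$ for $s<t$. Near $\partial\Omega\times(0,T)$, statement (a) is contained in Theorem \ref{do}.

\subsection{Singularity}
We prove (c). If $z\notin P$ and $u_0(z)>-\infty$, then $u(z,\cdot)$ is smooth on $(0,T)$, and $\limsup_{r\to0}u(z,r)\leq u_0(z)$ by upper semicontinuity. Applying Jensen's inequality on $[r,t]$ and letting $r\to0$, we see that \eqref{jensen} holds for $u$ at $z$. By (I3) and Fubini's theorem,
\begin{equation}\label{L1}
e^{(u_t-u_0)/t}\in L^1_{loc}(U).
\end{equation}
If $u_t\geq tp\log|h|-O(1)$ near $a$, then \eqref{L1} shows that $|h|^pe^{-u_0/t}$ is integrable near $a$.

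Conversely, assume this integrability. Take an integer $k\geq p/2$ and apply Theorem \ref{psh}(ii) to $h^k$ and $v=(2k-p)\log|h|+u_0/t$. For some $q>1$, the function $|h|^{qp-2k(q-1)}e^{-qu_0/t}$ is integrable near $a$. Since $h$ is bounded, $|h|^pe^{-u_0/t}\in L^q$ near $a$. Then \eqref{lowerbound} with $\psi=tp\log|h|$ gives $u_t\geq tp\log|h|-O(1)$.

In particular $\nu(u_t,a)\leq tp\ord_ah$ for every such pair $(h,p)$. For the opposite inequality, let $k\geq2$. Theorem \ref{psh}(iii) gives a germ $h$ such that $|h|^2e^{-(ku_t+u_0)/t}$ is integrable near $a$ and
$$2t\ord_ah\leq k\nu(u_t,a)+\nu(u_0,a).$$
Write
$$|h|^{2/k}e^{-u_0/t}=\Big(|h|^2e^{-(ku_t+u_0)/t}\Big)^{\frac1k}\Big(e^{u_t/((k-1)t)}\,e^{(u_t-u_0)/t}\Big)^{1-\frac1k}.$$
As $u_t$ is locally bounded above, \eqref{L1} and H\"older's inequality show that this function is integrable near $a$. With $p=2/k$ we have $tp\ord_ah\leq\nu(u_t,a)+\nu(u_0,a)/k$. Letting $k\to\infty$ completes the proof of (c).

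\subsection{Completeness}\label{sec.complete}
Fix $t$. The first inequality in \eqref{est} passes to the limit in the sense of currents. So $\omega_t\geq c\,i\ddb|z|^2$ near each point of $\Omega$. The same holds near $\partial\Omega$, where $u_t$ is smooth and psh up to the boundary, with $\MA(u_t)>0$. By compactness it holds on $\bar\Omega$.

Let $a\in\Sigma_t$. Take a small closed ball $\bar B$ centred at $a$ which contains no other point of $\Sigma_t$. By Proposition \ref{limit}, the function $F=\dot u(\cdot,t)+C_1\geq1$ satisfies
$$|\nabla\log F|\leq C,\qquad e^{-F(z)}\leq C|z-a|\qquad\text{on }\bar B\setminus\{a\}.$$
Also $F$ is bounded on $\partial B$. Hence a path in $\bar B\setminus\{a\}$ from $\partial B$ to a point $z$ near $a$ has $\omega_t$-length at least
$$c\log F(z)-C\geq c\log\log\frac1{|z-a|}-C'.$$
This is the estimate in (d). Finally, a path of finite $\omega_t$-length in $\bar\Omega\setminus\Sigma_t$ has finite Euclidean length, so it converges to a point of $\bar\Omega$. By the estimate, this point is not in $\Sigma_t$. Thus $d_t$ is complete, and Theorem \ref{main} is proved. \qed

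\section{Proof of Theorem \ref{main.compact}}

Fix $T>0$ and a small coordinate ball $U$, with $\omega=i\ddb\rho$ near $\bar U$. By Theorem \ref{dl}, $\rho+u=\lim(\rho+u^m)$ is a limit flow on $U$, for a smooth function $f$ determined by $\mu$.

Property (I1) follows from Theorem \ref{dl}, because the sets $\{\nu(u_0,\cdot)\geq c\}$ are finite. Since $u^m-u_0\geq-C_T$, for $0<\theta<t<T$ we have
$$\dot u^m\leq\frac{u^m-u_0}t+n\leq\frac{u^m-u_0}\theta+C,$$
which is (I2). Property (I3) follows from $\int_X(\omega+i\ddb u^m_t)^n=\int_X\omega^n$ and Fatou's lemma.

All the interior arguments of Section 5 therefore apply in $U$. Covering $X$ by finitely many such balls, we obtain the description of $\Sigma$, statements (b) and (c), and the inequality $\omega+i\ddb u_t\geq c\,\omega$. A path of finite length in $X\setminus\Sigma_t$ then converges in $X$. By \S\ref{sec.complete}, its limit is not in $\Sigma_t$. \qed

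\section{Proof of Theorem \ref{main.domain}}

Here $f=0$, and we assume $D\subset\{|z|<R\}$.

\subsection{Construction and continuity at zero}
Exhaust $D$ by smooth strictly pseudoconvex domains $D_m=\{\rho_m<0\}\Subset D_{m+1}$, with $\rho_m$ as in Theorem \ref{complete} and $\rho_m>-1$. Put $\phi_m=-\log(-\rho_m)>0$. Choose $v_m$ smooth and strictly psh near $\bar D_m$, with $v_m\searrow u_0$ and $v_{m+1}<v_m$ on $\bar D_m$. Then choose $\delta_m>0$ so small that $v_{m+1}+\delta_{m+1}\phi_{m+1}\leq v_m$ on $\bar D_m$.

Let $u^m$ be the solution on $D_m$ given by Theorem \ref{complete}, with initial value $v_m+\delta_m\phi_m$. It tends to $+\infty$ at $\partial D_m$, uniformly on bounded time intervals. The maximum principle therefore gives $u^{m+1}\leq u^m$ on $D_m$. It also gives
$$u^m\geq v_m+t(|z|^2-R^2)+n(t\log t-t),$$
since the right-hand side is a subsolution of \eqref{eq}. So $u=\lim u^m$ is a limit flow on $D$ with initial value $u_0$, for every $T$. The last inequality and upper semicontinuity show that $u_t\to u_0$ pointwise.

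Let $v$ be any function in the class described in the theorem, and let $\delta,T>0$. The function $v-u^m-\delta t$ is upper semicontinuous on $D_m\times[0,T]$, is nonpositive at $t=0$, and tends to $-\infty$ at $\partial D_m$. Near a positive maximum $v$ would be a smooth solution. At that point we would have $i\ddb v\leq i\ddb u^m$ and $\dot v\geq\dot u^m+\delta$, contradicting \eqref{eq}. Hence $v\leq u$. We show next that $u$ itself belongs to the class.

\subsection{Smoothness and singularity}
Fix $m$ and $T$. By Theorem \ref{complete}, $\dot u^m=(n+1)\phi_m+O(1)$ on $D_m\times[0,T]$. The quantities $|\nabla\dot u^m|$ and $\ddot u^m=\Delta\dot u^m$ are bounded, because $i\ddb\phi_m\geq i\partial\phi_m\wedge\bar\partial\phi_m$. Moreover $\tau\to0$ at $\partial D_m$, because $i\ddb\phi_m\geq i\ddb\rho_m/(-\rho_m)$. Thus \eqref{bdry} holds with $C_0=1$, for a compact set $K$ depending on $m$. Theorem \ref{apriori} gives \eqref{est} on all of $D_m\times[\epsilon,T]$, with constants independent of $m$. In particular condition (i) of Proposition \ref{limit} holds.

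The function $H=u^m-t\dot u^m-v_m+nt$ satisfies $LH=\Delta v_m\geq0$. It is positive at $t=0$, and $H=\delta_m\phi_m+O(1)\to+\infty$ at $\partial D_m$. So $H\geq0$, and therefore
\begin{equation}\label{MAcomplete}
\MA(u^m_t)\leq e^ne^{(u^m_t-u_0)/t}\quad\text{in }D_m.
\end{equation}
Let $\sigma\geq t$ and $\lambda(u_0,a)<\sigma'<\sigma$. By Theorem \ref{psh}(iv), there is $h\in\mathcal O(D)$ with $h(a)=1$ and $\int_D|h|^2e^{-u_0/\sigma'}<\infty$. The psh function
$$\psi=\Big(1-\frac t\sigma\Big)u_0+\frac{t\sigma'}\sigma\log|h|^2$$
satisfies
$$e^{(\psi-u_0)/t}=\big(|h|^2e^{-u_0/\sigma'}\big)^{\sigma'/\sigma}\in L^{\sigma/\sigma'}(D).$$
Also $u^m_t-\psi\to+\infty$ at $\partial D_m$. By \eqref{MAcomplete} and Lemma \ref{elliptic}, $u^m_t\geq\psi-C$ in $D_m$, with $C$ independent of $m$. Since $h(a)=1$, condition (ii) of Proposition \ref{limit} holds. That proposition proves (a) and (b). It also shows that $u$ belongs to the class, of which it is therefore the largest element.

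\subsection{Completeness}
Fix $t>0$. The constants in \eqref{est} are uniform over $D_m$ and in $m$. So $i\ddb u_t\geq c\,i\ddb|z|^2$ on $D$, and $F=\dot u(\cdot,t)+C_1$ satisfies $|\nabla\log F|\leq C$ on $D\setminus\Sigma_t$.

The function $e^{-\dot u^m(\cdot,t)}$ has Euclidean gradient at most $C$ and tends to $0$ at $\partial D_m$. Hence
$$e^{-\dot u^m(z,t)}\leq C\dist(z,\partial D_m)\leq C\dist(z,\partial D).$$
Letting $m\to\infty$, we see that $F\to+\infty$ at $\partial D$. By Proposition \ref{limit}, $F\to+\infty$ at $\Sigma_t$ as well. Thus $\log F$ is a proper function on $D\setminus\Sigma_t$ with bounded gradient, and the metric is complete. \qed

\end{document}
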